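\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\begin{document}

\title{Gr\"unbaum's conjecture on longest cycles and paths is false}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $k$ we construct graphs whose longest cycles (or paths) miss exactly $k$ vertices and can miss any $k$ vertices. This disproves a conjecture of Gr\"unbaum from 1974.
\end{abstract}

\section{Introduction and results}

Call a graph \emph{$k$-hypohamiltonian} if removing any $k$ of its vertices leaves a Hamiltonian graph, while removing fewer never does. For $k=1$ these are the hypohamiltonian graphs, surveyed in \cite{HS}. They exist even in the plane: Wiener and Araya \cite{WA} found a planar example of order 42, Jooyandeh et al.\ \cite{J} of order 40, and Tsai \cite{Ts} of order 34. Gr\"unbaum \cite{G} denoted the class of $k$-hypohamiltonian graphs by $\Gamma(k,k)$ and conjectured in 1974 that it is empty for every $k\ge2$. Thomassen \cite{Th} observed in 1978 that all vertex-deleted subgraphs of a member of $\Gamma(2,2)$ would be hypohamiltonian. Katona, Kostochka, Pach and Stechkin \cite{KKPS} asked in 1989 whether a graph of order $n$ must be Hamiltonian if, for some $n/2<p<n-1$, all its induced subgraphs of order $p$ are. This has remained open even for $p=n-2$, see \cite{GRWZ}. The closest approach to a counterexample is due to Zamfirescu \cite{Z}, who in 2023 constructed graphs of circumference $n-k$ in which the proportion of $k$-sets missed by a longest cycle tends to~1. In the other direction, Kashima, Ozeki and Zhang \cite{KOZ} confirmed the conjecture in 2026 for $n<k^2+2k+3$. We show that the conjecture fails for every $k\ge2$, so the question of Katona et al.\ also has a negative answer.

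\begin{thm}\label{cyc}
Let $1\le k\le \ell$. For every sufficiently large $n$ there is a graph $G$ of order $n$, with maximum degree bounded in terms of $\ell$, such that for every set $S$ of at most $\ell$ vertices, $G-S$ is Hamiltonian if and only if $|S|\ge k$. In particular, $G$ is $k$-hypohamiltonian.
\end{thm}

Replacing Hamiltonian cycles by Hamiltonian paths in the definition gives the \emph{$k$-hypotraceable} graphs. Gr\"unbaum conjectured that these do not exist for $k\ge 2$ either (see \cite{G,KOZ}). The same construction refutes this.

\begin{thm}\label{pat}
Theorem \ref{cyc} remains true with ``has a Hamiltonian path'' in place of ``is Hamiltonian''. In particular, there are $k$-hypotraceable graphs of every sufficiently large order.
\end{thm}

The construction also determines how hard it is to recognize these graphs, including ordinary hypohamiltonian and hypotraceable graphs. Recall that DP consists of the intersections of a language in NP with a language in coNP.

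\begin{thm}\label{dp}
For every fixed $k\ge1$, recognizing $k$-hypohamiltonian graphs and recognizing $k$-hypotraceable graphs are DP-complete problems.
\end{thm}

The graphs of Theorem \ref{cyc} are $(\ell+2)$-connected and those of Theorem \ref{pat} are $(\ell+1)$-connected, so no connectivity assumption can save the conjecture. Planarity does save its cycle version, since 4-connected planar graphs are Hamiltonian by Tutte's theorem. Our graphs are very large, and the smallest order of a 2-hypohamiltonian graph remains unknown.

\section{The construction}

Our graph consists of a set of \emph{hubs} and a much larger graph $M$ that encodes a system of Boolean equations. A solution of the system describes a cover of $M$ by one cycle and by paths between hubs. These paths use two edges at almost every hub, and the equations control which hubs are exceptions. Further edges from the hubs to $M$ are placed so that the exceptional hubs can be completed in only one way, and this completion cuts off at least $k$ vertices. Any $k$ vertices can be cut off like this, including vertices that encode the equations.

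We borrow the exclusive-or gadget of Garey, Johnson and Tarjan \cite{GJT}, a greedy argument in the style of Erd\H os and Sachs \cite{ES} for avoiding short cycles, and a theorem of Erd\H os and Hajnal \cite{EH}. The construction for Theorem \ref{pat}, called the \emph{path version}, differs in just two places.

Fix $1\le k\le\ell$ and put
\begin{gather*}
\beta=\ell\,5^\ell,\qquad R=4\beta,\qquad q=\beta+\ell+1,\qquad b=\ell R+\ell,\\
c=2q(b+3),\qquad \sigma=2(c+\ell)+2,\qquad g=b(2\beta+\sigma+5).
\end{gather*}
The numbers $1,\dots,q$ are called \emph{colours}. One more constant $A$, depending only on $\ell$, will be chosen in Section \ref{graph}. Constants implied by $O(\cdot)$ depend on $\ell$ but never on the choice of $A$.

\subsection{The hubs}

Erd\H os and Hajnal \cite{EH} proved that for all $R\ge 2$ and $g$ there are $R$-uniform hypergraphs of arbitrarily large chromatic number whose incidence graphs have no cycle of length at most $g$. By greedy colouring, these contain subhypergraphs of arbitrarily large minimum degree. Dividing the edges of such a subhypergraph into classes and shrinking them, we obtain a hypergraph $\mathcal H$, on $h$ vertices say, with the following properties. Its incidence graph has no cycle of length at most $g$. Every edge $E$ has a size in $\{2,4,\dots,R\}$ and a \emph{weight} $\omega(E)\in\{0,\dots,\ell\}$. Every combination of size and weight occurs at least $Ah$ times.

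Let $N$ be sufficiently large in terms of $\ell$ and $\mathcal H$, and let $m=qNh$. The set of \emph{hubs} is $Z=\{1,\dots,m\}$. Split it into \emph{blocks} of size $h$, with $N$ blocks of each colour, and place a copy of $\mathcal H$ on each block. The edges of these copies are called \emph{tuples}. Hubs and tuples have the colour of their block. Fix one hub $z^*$. Let $H$ be the auxiliary graph on $Z$ in which two hubs are adjacent if they differ by at most $2R+\ell$.

\begin{lem}\label{link}
Let $Z_0$ be a set of at most $\ell$ hubs, and let $P$ be a set of $p$ disjoint pairs of hubs outside $Z_0$, where $1\le p\le R/2$. There is a set $F\subseteq E(H)\setminus P$ such that $F\cup P$ is a cycle with vertex set $Z\setminus Z_0$.
\end{lem}

\begin{proof}
Order the pairs cyclically. We need $p$ disjoint paths in $H$ whose vertex sets partition $Z\setminus Z_0$, each joining the second hub of a pair to the first hub of the next. Deal the hubs outside $Z_0$ and the pairs, in increasing order, cyclically into $2p$ classes. Any $2R+\ell$ consecutive hubs meet every class.

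Give each path two classes $Y,Y'$ of its own. If its ends are $z<z'$, start at $z$ and descend through the elements of $Y$ below $z$. Then ascend through $Y'\cup\{y\in Y: z<y<z'\}$. Finally descend through the elements of $Y$ above $z'$ to $z'$. Consecutive hubs within each run are adjacent in $H$. The two changes of run take place among the first and among the last $2R+\ell$ hubs, so they also use edges of $H$.
\end{proof}

For a colour $i$, call $F\subseteq E(H)$ \emph{$i$-admissible} if there are a family $\mathcal E$ of at most $\ell$ disjoint tuples and a set $Z_0$ of hubs outside these tuples such that
\begin{itemize}
\item[(A1)] the degree in $F$ is 0 on $Z_0$, 1 on $\bigcup\mathcal E$, and 2 at all other hubs;
\item[(A2)] no hub of $W=Z_0\cup\bigcup\mathcal E$ has colour $i$;
\item[(A3)] $k\le |Z_0|+\sum_{E\in\mathcal E}\omega(E)\le\ell$.
\end{itemize}
In the path version we also require $z^*\notin W$. Note that $|W|\le b$.

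\begin{lem}\label{circ}
For each $i$ there is a Boolean circuit of size $O(m)$, with bounded fan-in and fan-out, whose inputs are the indicator vector of a set $F\subseteq E(H)$ and some extra bits, such that $F$ is $i$-admissible if and only if the circuit accepts for some choice of the extra bits.
\end{lem}

\begin{proof}
The extra bits form $b$ vectors in $\{0,1\}^Z$. The circuit checks that each vector has at most one entry 1, that no two vectors point at the same hub, that $F$ has maximum degree at most 2, and that the hubs pointed at are exactly those of degree less than 2. In the path version it also checks that $z^*$ has degree~2.

For each vector it then computes, by disjunctions, the block of the hub pointed at, its position in $\mathcal H$, its colour and its degree. Each is recorded as a unit vector, or as zero if there is no such hub. For any two vectors it determines whether they point into the same block. All this takes $O(m)$ gates.

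Admissibility is now a function of the $O(h)$ bits recording positions, colours, degrees and coincidences of blocks. This function does not depend on $N$, so it takes at most $m$ further gates when $N$ is large. Copying gates make the fan-out bounded at the cost of a constant factor.
\end{proof}

\subsection{The equations}

For each colour $i$ take Boolean variables $a_{z,i}$ for $z\in Z$, and $y^j_{e,i}$ for $e\in E(H)$ and $-g\le j\le g$. Take also counters $s_{0,i},\dots,s_{m,i}$, each stored in $O(1)$ bits so that every bit pattern represents a value in $\{0,\dots,b\}$, and variables for the extra bits and the gates of the $i$th circuit of Lemma \ref{circ}. Write $F_i=\{e: y^0_{e,i}=1\}$. We impose the following constraints, for all meaningful indices.
\begin{itemize}
\item[(C1)] Exactly one of $a_{z,1},\dots,a_{z,q}$ is 1, and $a_{z,i}=a_{z+1,i}$.
\item[(C2)] $y^0_{e,i}\le a_{z,i}$ for $z\in e$, and $y^j_{e,i}=y^{j+1}_{e,i}$.
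\item[(C3)] The difference $s_{z,i}-s_{z-1,i}$ is 1 if $a_{z,i}=1$ and $z$ has degree less than 2 in $F_i$. Otherwise it is 0.
\item[(C4)] Each gate of the $i$th circuit, applied to $F_i$, is evaluated correctly. If $a_{1,i}=1$, the circuit accepts.
\end{itemize}
There are $O(m)$ constraints, each involves $O(1)$ variables, and each variable is involved in $O(1)$ of them.

An \emph{equation} will mean a statement that the sum of one, two or three literals is the integer 1. Replace each constraint $y^j_{e,i}=y^{j+1}_{e,i}$ by the equation $y^j_{e,i}+\bar y^{j+1}_{e,i}=1$. Express every other constraint by $O(1)$ conjunctions and negations, using new variables of its own, and an equation saying that the resulting literal is 1. Here a conjunction $x=\lambda\wedge\lambda'$ is written as
\[
x+x_1+\bar\lambda=1,\qquad x+x_2+\bar\lambda'=1,\qquad x_1+x_2+x_3=1
\]
with new variables $x_1,x_2,x_3$. For given $\lambda,\lambda'$ these three equations have a unique solution, and in it $x=\lambda\wedge\lambda'$. Discard any variable that occurs in no equation.

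We obtain a system of $O(m)$ equations in which each variable occurs at most $t=O(1)$ times. \emph{Module $i$} consists of the equations and variables arising from (C2)--(C4) for the colour $i$, except for the variables $a_{z,i}$. A variable of module $i$ occurs only in equations of module $i$. We call the $y^{\pm g}_{e,i}$ \emph{end variables}.

\begin{lem}\label{sys}
\begin{itemize}
\item[(a)] In every solution there is a colour $i$ such that $F_i$ is $i$-admissible and $F_j=\emptyset$ for all $j\ne i$.
\item[(b)] For each $i$ there is an assignment of the variables outside module $i$ that satisfies the equations outside module $i$, has $F_j=\emptyset$ for $j\ne i$, and extends to a solution with $F_i=F$ for every $i$-admissible $F$.
\item[(c)] If an assignment violates at most $d$ equations, then at least $2m-c(d+1)$ end variables have value 1.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from (C1), (C2) and (C4).

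For (b), let $a_{z,j}=1$ exactly when $j=i$. In the other modules set the $y$-variables, counters and extra bits to 0, and evaluate the gates and auxiliary variables. Given $F$, use an accepted input in module $i$. Its counters count the hubs of $W$, so they stay in range.

In (c), at most $d$ constraints fail. If $d_i$ of the constraints (C3) fail for colour $i$, they cut $Z$ into at most $d_i+1$ intervals, and on each of these the counter increases at most $b$ times. So at most $d_i+b(d_i+1)$ hubs have $a_{z,i}=1$ and degree less than 2 in $F_i$. At most $d$ hubs have $a_{z,i}=0$ for all $i$. Thus all but $qb+(b+2)d$ hubs have degree at least 2 in some $F_i$, and $\sum_i|F_i|\ge m-qb-(b+2)d$. Each $e\in F_i$ gives two end variables of value 1, except that a violated equation may spoil one end variable. This leaves at least $2m-2qb-(2b+5)d\ge 2m-c(d+1)$.
\end{proof}

\subsection{The graph}\label{graph}

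Put $K=2ct+2c+2\ell+2$. Call the variables and equations \emph{items}, and take $K$ numbered \emph{switches} for each item. A switch consists of two vertices, its \emph{poles}, joined by parallel \emph{routes}, which are initially single edges. A switch of a variable $x$ has two routes, labelled $x$ and $\bar x$. A switch of an equation has one route for each of its literals. Arrange all switches cyclically, and join the second pole of each to the first pole of the next by a \emph{spine path} with at least $2g$ inner vertices, called \emph{spine vertices}. For each $e\in E(H)$ and each colour $i$, add a \emph{hub route} $(e,i)$ joining the two hubs of $e$.

To \emph{tie} two routes, insert four new consecutive vertices $v_1,\dots,v_4$ into one and $v'_1,\dots,v'_4$ into the other, outside all earlier ties. Then add four paths $v_jw_jv'_j$ with new vertices $w_j$. These twelve vertices form a \emph{tie}; this is the exclusive-or gadget. The tie is \emph{traversed along} the first route by entering and leaving on that route and following
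\[
v_1w_1v'_1v'_2w_2v_2v_3w_3v'_3v'_4w_4v_4 .
\]
Traversal along the second route is symmetric. We make the following ties.
\begin{itemize}
\item Whenever a literal $\lambda$ occurs in an equation, tie the route $\lambda$ of every switch of the equation to the route $\bar\lambda$ of every switch of the variable.
\item For $j=-g,\dots,g$, in this order along the hub route $(e,i)$, tie it to the route $\bar y^j_{e,i}$ of the first switch of $y^j_{e,i}$.
\end{itemize}
Let $M$ be the resulting graph without the hubs. It is simple and connected, and has maximum degree at most 4. The first and last edges of the hub route $(e,i)$ are \emph{terminal edges} of colour $i$. They \emph{belong} to the end variables $y^{-g}_{e,i}$ and $y^g_{e,i}$, respectively.

With spine paths as short as allowed, $|V(M)|+m\le c'm$ for a constant $c'=O(1)$. Given a large $n$, choose $N$ maximal with $c'm\le n$, and lengthen a spine path until $|V(M)|+m=n$. We still have $|V(M)|=O(m)$.

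Every solution, with $i$ as in Lemma \ref{sys}(a), determines a subgraph $D$. Select in each switch the route whose literal is true, and select the hub routes $(e,i)$ with $e\in F_i$. Exactly one of any two tied routes is selected. Follow the spine paths and the selected routes, traversing every tie along its selected route. This gives a cycle $D_0$ and, for each $e\in F_i$, a path $D_e$ joining the hubs of $e$. Each vertex of $M$ lies on exactly one of them. Let $D$ be their union.

\medskip\noindent\textbf{Cells.}
The \emph{cell} of a switch consists of its poles and the vertices of all ties on its routes. Each spine vertex is a cell by itself. A cell has $O(1)$ vertices, and each vertex of $M$ lies in one or two cells. In the \emph{cell graph}, two cells are adjacent if they intersect or an edge of $M$ joins them. The end in $M$ of a terminal edge lies in just one cell, that of the first switch of its variable. We call this its \emph{terminal cell} and give it the colour of the edge.

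Let $M_i$ consist of the vertices in the cells of the switches of module $i$, together with the $g$ spine vertices on either side of each such switch. The sets $M_i$ are disjoint. Give the vertices of $M_i$ colour $i$, and colour the rest of $M$ arbitrarily.

\begin{lem}\label{far}
In the cell graph, distinct terminal cells are at distance at least $2g$. Every cell within distance $g$ of a terminal cell of colour $i$ is contained in $M_i$.
\end{lem}

\begin{proof}
Adjacent cells of switches belong to items at distance at most 2 in the variable--equation incidence graph. In that graph, each end variable $y^{\pm g}_{e,i}$ is the tip of its own pendant path of length $2g$, which is attached at $y^0_{e,i}$ and lies in module $i$. A path of the cell graph that joins two switches and uses a spine vertex must use at least $2g$ of them. Both statements follow.
\end{proof}

\noindent\textbf{Patches.}
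A \emph{patch} consists of
\begin{itemize}
\item a set $B$ inducing a connected subgraph of $M$, with $\ell<|B|\le\beta$, and a \emph{root} in $B$;
\item a possibly empty set $T\subseteq B$ with $|T|\le\ell$, such that $B$ contains all vertices within distance $\ell$ of $T$ in $M$;
\item a list $u_1,\dots,u_r$ of vertices of $B^+\setminus T$, with $r\le R$ even, in which every vertex of $B\setminus T$ occurs exactly twice.
\end{itemize}
Here $B^+$ is $B$ together with its neighbours in $M$. The patch has size $r$, weight $|T|$, and the colour of its root. Each vertex is the root of $O(1)$ patches, so there are $O(m)$ patches. There are at least $Am/q$ tuples of each size, weight and colour. We now fix $A$ so that $Am/q$ exceeds $b+1$ times the number of patches by at least $m$.

We assign tuples to patches using an auxiliary graph $\Lambda$ whose nodes are the cells, hubs and tuples. Start with the cell graph, join each tuple to its hubs, and for each terminal edge join its hub to its terminal cell. By the choice of $\mathcal H$ and Lemma \ref{far},
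\begin{equation}\label{girth}
\text{no cycle of $\Lambda$ of length at most $g$ contains a hub.}
\end{equation}
For each patch fix a cell containing its root, and do the following $b+1$ times. Choose an unassigned tuple with the size, weight and colour of the patch, at distance at least $g$ from that cell in the current graph $\Lambda$. Assign it to the patch and join it to the cell. The degrees in $\Lambda$ stay bounded independently of $N$, and at least $m$ unassigned tuples of each kind remain, so the choice is always possible. No new cycle of length at most $g$ arises, so (\ref{girth}) is preserved. In particular, the tuples assigned to one patch are disjoint.

Whenever a tuple $\{z_1,\dots,z_r\}$ is assigned to a patch with list $u_1,\dots,u_r$, add the \emph{patch edges} $z_1u_1,\dots,z_ru_r$. \emph{The graph $G$ consists of $M$, the hubs, the terminal edges and the patch edges.} In the path version we also join $z^*$ to every vertex not yet adjacent to it.

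A terminal or patch edge $zu$, with $z\in Z$, \emph{corresponds} to an edge of $\Lambda$ at $z$, namely the edge to its terminal cell or to its tuple. This correspondence is injective. The corresponding edge begins a walk in $\Lambda$ of length at most $\beta+2$ that leads to any given cell containing $u$ and meets no further hub. Hence (\ref{girth}) shows that we have created no parallel edges. The graph $G$ has $n$ vertices. Its degrees are bounded in terms of $\ell$, except for that of $z^*$ in the path version.

\subsection{Every cycle misses at least $k$ vertices}\label{upper}

Let $C$ be a cycle of $G$ that misses at most $\ell$ vertices. Since $n$ is large, $C$ is not contained in a cell. Call an edge between $Z$ and $M$ \emph{spare} if it is not a terminal edge. A vertex of $M$ is \emph{bad} if it is missed by $C$ or incident with a spare edge of $C$. A cell, and its switch if it has one, is \emph{bad} if it contains a bad vertex, and \emph{good} otherwise. A \emph{cluster} is a component of the subgraph of the cell graph induced by the bad cells.

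\begin{clm}\label{good}
In a good switch, $C$ traverses each tie along one of the two tied routes. It follows exactly one route of the switch, and it uses the spine edges at both poles.
\end{clm}

\begin{proof}
In a tie without bad vertices, $C$ contains all four paths $v_jw_jv'_j$. So the five route edges incident with $v_1,\dots,v_4$ are used alternately, and likewise for $v'_1,\dots,v'_4$. If the two patterns were the same, $C$ would contain a 6-cycle. They therefore differ, and the tie is traversed along one route.

Consecutive ties on a route are joined by an edge of that route, so each route of the switch is followed entirely or not at all. A pole has only one edge in $M$ outside the routes, so at least one route is followed. Two followed routes would form a cycle inside the cell.
\end{proof}

\begin{clm}\label{read}
There is a solution whose subgraph $D$ agrees with $C$ on all edges incident with a vertex of a good cell. Every cluster has at most $\sigma$ cells and contains at most one terminal cell.
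\end{clm}

\begin{proof}
Call an item \emph{dead} if all its $K$ switches are bad, and let $d$ be the number of dead items. For each variable that is not dead, make true the literal whose route is followed in its lowest-numbered good switch. Give the dead variables arbitrary values. Suppose that neither an equation nor any of its variables is dead. By the ties, a good switch of the equation follows exactly the routes of its true literals, so the equation holds by Claim \ref{good}. Hence at most $td$ equations fail.

Call a terminal edge \emph{active} if its variable has value 1. By Lemma \ref{sys}(c) there are at least $2m-c(td+1)$ active edges. Suppose that $\mu$ of them are not in $C$, and that $C$ has $J$ spare edges. Since $C$ has at most two edges at each hub,
\[
2m-c(td+1)-\mu+J\le 2m .
\]
If the terminal cell of an active edge is good, then its variable was read from that cell. The tie next to the edge is then traversed along the hub route, so the edge is in $C$. We can therefore \emph{mark} one bad vertex in the terminal cell of each of the $\mu$ active edges outside $C$. There are at most $J+\ell$ bad vertices, so the number $\xi$ of unmarked bad vertices satisfies
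\[
\xi\le J+\ell-\mu\le c(td+1)+\ell .
\]

A marked vertex lies in a terminal cell, and possibly in one cell of the unique equation containing that end variable. So every item has at most one cell with a marked vertex, and every dead item has at least $K-1$ cells with an unmarked bad vertex. Thus
\[
(K-1)d\le2\xi\le 2ctd+2c+2\ell .
\]
By the choice of $K$ this forces $d=0$. The values form a solution, and $\xi\le c+\ell$.

We have seen that a good switch of an equation follows the route of its true literal. Every good switch of a variable is tied to such a switch, so it also follows the route of its true literal. A good spine vertex has both its spine edges in $C$. This proves the first statement.

At most $2\xi\le\sigma-2$ bad cells contain no marked vertex. Say that a cell is \emph{near} a terminal cell if they are equal or adjacent. Every cell with a marked vertex is near the terminal cell in which that vertex was marked. Suppose that a cluster contains cells near two different terminal cells, and take a shortest path in it between two such cells. Its inner cells contain no marked vertex, so two terminal cells are within distance $\sigma+1<2g$, contrary to Lemma \ref{far}. Hence a cluster contains at most one terminal cell and at most two cells with a marked vertex. It therefore has at most $\sigma$ cells.
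\end{proof}

Fix this solution. Let $i$ be as in Lemma \ref{sys}(a), and let $\mathcal E$, $Z_0$, $W$ witness that $F_i$ is $i$-admissible. The edges of $D$ at hubs are terminal edges of colour $i$, and the degrees of the hubs in $D$ are given by (A1). Since $\sigma+\beta\le g$, Lemma \ref{far} gives the following.
\begin{itemize}
\item[$(*)$] If the colour of a patch is not $i$, then its set $B^+$ meets no cell within distance $\sigma$ of a terminal cell of colour $i$.
\end{itemize}
Call an edge at a hub \emph{lost} if it is in $D$ but not in $C$, and \emph{new} if it is in $C$ but not in $D$. A cluster is \emph{deficient} if a lost edge ends in it.

\begin{clm}\label{forced}
Every new edge at a hub outside $W$ ends in a deficient cluster. Every tuple of $\mathcal E$ is assigned to a patch, and the new edges at $W$ are exactly the patch edges of these tuples. In particular, $C$ misses $Z_0$.
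\end{clm}

\begin{proof}
By Claim \ref{read}, a vertex of $M$ incident with an edge of the symmetric difference $C\triangle D$ lies only in bad cells. So each edge of $C\triangle D$ within $M$ has both ends in one cluster. Every vertex of $M$ has even degree in $C\triangle D$. Hence each cluster is joined to $Z$ by an even number of lost and new edges. At most one of these is a terminal edge.

Let $\mu$ be the number of lost edges. There are exactly $\mu$ deficient clusters, and each receives at least one new edge, which must be spare. A spare edge at $W$ belongs to a patch whose colour is not $i$, by (A2) and because $z^*\notin W$ in the path version. By $(*)$ it does not end in a deficient cluster. So at least $\mu$ new edges join $Z\setminus W$ to deficient clusters. On the other hand, a hub outside $W$ has degree 2 in $D$, so it has at most as many new edges as lost edges.

Equality must hold throughout. Thus no edge at $W$ is lost, and every new edge at $Z\setminus W$ ends in a deficient cluster. In particular, in the path version $C$ has no edge from $z^*$ to another hub.

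Let $X$ be the set of new edges at $W$. These are terminal or patch edges. Each hub of $\bigcup\mathcal E$ keeps its one edge of $D$, so it has exactly one edge in $X$. Each hub of $Z_0$ has zero or two. Thus $|X|\le2b$. No edge of $X$ ends in a deficient cluster, and every other cluster receives an even number of edges of $X$.

Pair up the edges of $X$ within the clusters. Each pair gives a walk in $\Lambda$ of length at most $2(\beta+2)+\sigma$, which begins and ends with the two corresponding edges and has no hub in its interior. Add these walks modulo 2, and add the edges joining each tuple of $\mathcal E$ to its hubs. All degrees in the result are even, since tuples have even size. It has at most $b(2\beta+\sigma+4)+b=g$ edges, so it decomposes into cycles of length at most $g$. By (\ref{girth}) it has no edge at a hub.

Therefore the edges of $X$ correspond exactly to the edges of $\Lambda$ joining the tuples of $\mathcal E$ to their hubs. This proves the second statement. A hub of $Z_0$ has no new edge and no edge of $D$, so it is missed.
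\end{proof}

\begin{lem}\label{short}
Every cycle of $G$ misses at least $k$ vertices.
\end{lem}

\begin{proof}
It suffices to consider $C$ as above. Take two different tuples of $\mathcal E$, and let $B,T$ and $B',T'$ be the sets of their patches. We first show that $T\cap (B')^+=\emptyset$. If $x$ lies in this intersection, then $B'\cup\{x\}$ has a connected subset of $\ell+1$ vertices containing $x$. This subset lies within distance $\ell$ of $T$, and hence in $B$. By (A3) we have $|T|+|T'|\le\ell$, so one of its vertices lies in both $B\setminus T$ and $B'\setminus T'$. By Claim \ref{forced} that vertex has four edges in $C$, which is impossible. In particular, the sets $T$ coming from different tuples of $\mathcal E$ are disjoint.

Consider one such set $T$. The edges of $C$ between $Z$ and $M$ are terminal edges of colour $i$, edges into deficient clusters, and patch edges of tuples of $\mathcal E$. The first two kinds avoid $T$ by $(*)$. The third kind avoids $T$ by the previous paragraph and the definition of a patch. Moreover, every neighbour of $T$ in $M-T$ lies in $B\setminus T$, so both its edges in $C$ are patch edges. Thus no edge of $C$ leaves $T$, and $C$ misses $T$.

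Together with $Z_0$, this gives $|Z_0|+\sum_{E\in\mathcal E}\omega(E)\ge k$ missed vertices.
\end{proof}

\subsection{Any $k$ vertices can be missed}

\begin{lem}\label{long}
Let $S\subseteq V(G)$ with $k\le|S|\le\ell$, and in the path version let $z^*\notin S$. Then $G-S$ is Hamiltonian.
\end{lem}

\begin{proof}
Put $Z_0=S\cap Z$. Let $U$ be the set of vertices within distance $\ell$ of $S\cap V(M)$ in $M$. If $S\cap V(M)$ is empty, let $U$ instead be any ball of radius $\ell$ in $M$. Then $|U|\le\beta$, and $M[U]$ has at most $\ell$ components, each with more than $\ell$ vertices. Since $q>\beta+\ell$, some colour $i$ occurs neither on $U$ nor on $Z_0$.

Fix the assignment of Lemma \ref{sys}(b) for this $i$. It selects a route in every switch outside module $i$. Let $D^*$ be the cycle that follows the spine paths and these routes, traversing their ties, and crosses each switch of module $i$ by a temporary edge between its poles. No hub route of another colour is selected, so $D^*$ contains all of $V(M)\setminus M_i$, and in particular $U$. No temporary edge meets $U$. For any solution extending our assignment, $D_0$ arises from $D^*$ by replacing the temporary edges with paths inside $M_i$.

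For each component $B$ of $M[U]$ form a patch with any root and with $T=S\cap B$. Its list contains each vertex of $B\setminus T$ twice, and the outer end of each edge of $D^*$ leaving $B$, once for each such edge. Every list has even length, and their total length is at most $4|U|\le R$. Choose successively a tuple assigned to each of these patches, avoiding $Z_0$, $z^*$ and the tuples already chosen. This is possible because each patch has $b+1$ disjoint tuples and at most $b$ hubs must be avoided. Let $\mathcal E$ be the chosen family.

Consider the paths of $D^*-U$ together with the vertices of $U\setminus S$, viewed as one-vertex paths. If a one-vertex path is counted as having two ends, then the ends of these paths are exactly the entries of the lists. The patch edges of $\mathcal E$ therefore extend them to disjoint paths between hubs, and each hub of $\bigcup\mathcal E$ is an end of exactly one. Let $P$ be the set of pairs of ends. Then $1\le|P|\le R/2$, and Lemma \ref{link} gives a set $F$ such that $F\cup P$ is a cycle on $Z\setminus Z_0$.

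Since $|Z_0|+\sum_{E\in\mathcal E}\omega(E)=|S|$, the set $F$ is $i$-admissible. Extend the assignment to a solution with $F_i=F$. In the cycle $F\cup P$ replace each $e\in F$ by $D_e$ and each pair of $P$ by its path. Then replace each temporary edge by the corresponding part of $D_0$. The result is a Hamiltonian cycle of $G-S$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{cyc} and \ref{pat}]
Theorem \ref{cyc} follows from Lemmas \ref{short} and \ref{long}. For Theorem \ref{pat}, take the path version with $n+1$ vertices and let $G'=G-z^*$. Since $z^*$ is adjacent to all other vertices, $G'-S$ has a Hamiltonian path if and only if $G-S$ is Hamiltonian. The same two lemmas apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dp}]
For fixed $k$, the condition on all $k$-sets is in NP and the condition on all smaller sets is in coNP. So both problems are in DP. Papadimitriou and Yannakakis \cite{PY} proved that it is DP-complete to decide, for two Boolean formulas $\varphi$ and $\psi$, whether $\varphi$ is satisfiable and $\psi$ is not.

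Given $\varphi$ and $\psi$, take $\ell=k$ and replace the lower bound in (A3) by the requirement that either $\psi$ is satisfiable, or $\varphi$ is satisfiable and the lower bound holds. The circuits of Lemma \ref{circ} can take satisfying assignments as extra bits. They still have size $O(m)$ if $m$ is at least the total length of the formulas. With the constants chosen for these circuits, $\mathcal H$ is fixed and $G$ can be built in polynomial time.

If $\psi$ is satisfiable, the proof of Lemma \ref{long} applies to $S=\emptyset$, so $G$ is Hamiltonian. If neither formula is satisfiable, the system has no solution, so by Claim \ref{read} every cycle misses more than $k$ vertices. If only $\varphi$ is satisfiable, admissibility has its original meaning and Lemmas \ref{short} and \ref{long} hold. Thus $G$ is $k$-hypohamiltonian exactly in the last case. In the path version, $G-z^*$ is likewise $k$-hypotraceable exactly in the last case.
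\end{proof}

\end{document}
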